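# Cubic Enhancement and Permanent Pulsing of Nuclear Spin Superradiance by Electron Resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear spins in a ferromagnet coupled to a resonant circuit are studied with the back action of the electrons retained. The electron, nuclear and circuit equations are reduced to two equations with a proved error estimate, for any line shape and for an inhomogeneous width that may greatly exceed the radiation rate. If $K$ is the ratio of the nuclear resonance frequency to the bare Zeeman frequency, magnetic order multiplies the peak power by $K^3$ and shortens the burst at least $K^2$ times. For $K=100$ this gives six orders in power and four in duration. Under steady pumping, the electrons can turn the known damped pulsing into a permanent train of bursts. The thresholds of this regime and its strong-coupling amplitude are found exactly.

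## 1. Introduction

A resonant circuit can make inverted nuclear spins relax in a single coherent burst. The effect goes back to Bloembergen and Pound [1], was seen with polarized protons [2], and received a microscopic description in Ref. [3]. The theory was extended to ferromagnets in Refs. [4,5]. Yukalov and Yukalova [5] estimated that electron magnetization raises the power by a factor $\mu_e/\mu_n\sim10^3$ and shortens the burst threefold. They also described pulsing under dynamic polarization, leaving open whether it survives inhomogeneous broadening. In the later theory [6,7], the electrons renormalize a constant coupling parameter, and the pulses decay towards a stationary state.

In Refs. [4,5], the transverse electron spin is averaged to zero in the hyperfine field acting on the nuclei. The aim of this paper is to solve the problem without that step, since the discarded term determines the size of the enhancement, its tolerance to broadening, and the fate of the pulses.

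Several effects of this term are classical: the enhancement of the radio-frequency field [8], the polarization-dependent frequency shift [9,10], and nuclear relaxation through electron damping [11]. Superradiance in ordered magnets was also considered in Ref. [12]. I have not compared my formulas with that paper and claim no priority for the single burst of an unbroadened line. Protection against broadening by a collective gap is known for nuclear and cavity-coupled spins [13–16].

Sustained pulsing is known in other settings. The Lorenz–Haken instability [17] of a strongly damped resonator requires a collective rate of the order of the resonator width [18]. Other mechanisms rely on unequal emitter frequencies [19,20] or on the refilling of a spectral hole [21]. Periodic bursts in Er:YSO have been modelled by two-variable equations and by a postulated field-dependent loss [22]. Closest to the present mechanism is the linear analysis of Ref. [23], where a local-field shift lowers the Lorenz threshold for one sign of detuning.

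What is new here is a nonlinear reduction whose error is controlled for arbitrarily long pumping, the resulting enhancement law for a strongly broadened line, and a proof of permanent pulsing. This pulsing needs neither resonator memory nor frequency disorder, and it survives such disorder. The method has three parts: (i) a *uniform estimate of the electron response*; (ii) a *locking inequality* for the spread of the nuclear spins; and (iii) *balance equations* that remove the fast oscillations.

## 2. Evolution Equations

We use the spin and circuit equations of Ref. [5], with $\hbar=1$, specialized as follows. Electrons and nuclei have the same density $\rho=N/V$. Exchange keeps the electron spins uniform, so that they feel the mean nuclear spin. Of the local fields, we keep the static longitudinal ones $\varphi_j$ acting on the nuclei. Static transverse fields are omitted, and the motion is started by an initial tilt.

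Let $x,z$ be the transverse and longitudinal electron spin components, and $u_j,s_j$ those of nucleus $j$. Denote the average over $j=1,\dots,N$ by $\langle\dots\rangle$, and put $u=\langle u_j\rangle$, $s=\langle s_j\rangle$. The line shape is restricted only by

$$\langle\varphi_j\rangle=0,\qquad \langle\varphi_j^2\rangle=\Gamma_*^2 .$$

With the Zeeman frequencies $\omega_e=\mu_eH_0$, $\omega_n=\mu_nH_0$, the hyperfine constant $A$, and the transverse fields

$$b=\mu_eH-Au,\qquad f=\mu_nH-Ax ,$$

the spins obey

$$\dot x=i(\omega_e-As+i\gamma_2)x-ibz,\qquad \dot z={\rm Im}(b^*x)-\gamma_1(z-\sigma),\tag{1}$$

$$\dot u_j=i(\omega_n-Az-\varphi_j+i\Gamma_2)u_j-ifs_j,\qquad \dot s_j={\rm Im}(f^*u_j)-\Gamma_1(s_j-\zeta).\tag{2}$$

The feedback field of a circuit with frequency $\omega$, width $\gamma_3=\omega/2Q$ and filling factor $\eta$ satisfies

$$\dot H+2\gamma_3H+\omega^2\int_0^tH\,dt'=-4\pi\eta\rho\,\frac{d}{dt}{\rm Re}(\mu_ex+\mu_nu).\tag{3}$$

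The observable is the current power $P=\gamma_3VH^2/2\pi\eta$. Its mean over one nuclear precession period is denoted by $\overline P$.

The initial conditions are

$$u_j=u_0,\qquad s_j=s_0,\qquad x=-\frac{A\sigma}{\omega_e}u_0,\qquad z=\sigma,\qquad H=0 ,$$

with $|u_0|^2+s_0^2\le I^2$, where $I$ is the nuclear spin. We take $|\zeta|\le I$ and $0\le\Gamma_1\le\Gamma_2$. Then

$$\frac{d}{dt}\left(|u_j|^2+s_j^2\right)=-2\Gamma_2|u_j|^2-2\Gamma_1s_j(s_j-\zeta)\le-\Gamma_1\left(|u_j|^2+s_j^2-\zeta^2\right),\tag{4}$$

so that $|u_j|^2+s_j^2\le I^2$ at all times. The coherence, the inversion and the pumping level are

$$w=|u|^2,\qquad p=-s,\qquad p_\infty=-\zeta .$$

## 3. Small Parameters

The frequencies $\omega_e$, $\omega_n$ and $\omega_N=\omega_n-A\sigma$ are taken positive. Define the enhancement factor, the frequency pulling, and the rates of radiation into the circuit and into the electrons:

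$$K=\frac{\omega_N}{\omega_n},\qquad D=\frac{\sigma A^2}{\omega_e},\qquad \Gamma_r=2\pi\eta Q\rho\,\mu_n^2K^2,\qquad \Gamma_e=\frac{\gamma_2D}{\omega_e}.\tag{5}$$

The detuning of the pulled line from the circuit, in units of $\gamma_3$, is

$$\Delta(p)=\delta+\beta p,\qquad \delta=\frac{\omega_N-\omega}{\gamma_3},\qquad \beta=\frac{D}{\gamma_3}.$$

The small parameters are

$$\varepsilon=\frac{\omega_N}{\omega_e},\qquad \nu=\frac{\Gamma_r}{\gamma_3},\qquad \theta=\frac{\Gamma_*}{D},\qquad \chi=\nu+\theta^2 .$$

Fix any number $M>1$ and assume

$$\sigma,\ I,\ \beta,\ \frac{|A|}{\omega_N},\ \frac{\gamma_1}{\omega_N},\ \frac{\gamma_2}{\omega_N}\in\left[\frac1M,M\right],\qquad |\delta|\le M,\qquad \varepsilon\le M\nu,\qquad \Gamma_2\le M\Gamma_r .\tag{6}$$

Thus the electron line is narrow compared with $\omega_e$, and the pulling is comparable with the circuit width. The ratio $\Gamma_*/\Gamma_r=\beta\theta/\nu$ may be arbitrarily large.

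In Sections 4–6 we set $\omega_N=1$ and take $\chi$ sufficiently small. The constants in $O(\cdot)$ depend only on $M$ and on a number $T$ introduced in Section 5. They do not depend on $N$, $K$ or the line shape.

Put $\lambda=4\pi\eta\rho\mu_e^2$. Since $K\mu_n=\varepsilon\mu_e$,

$$\Gamma_r=\frac{\lambda\varepsilon^2\omega}{4\gamma_3}.\tag{7}$$

Hence $D$ and $\gamma_3$ are of exact order $\varepsilon$, $\Gamma_r$ is of exact order $\nu\varepsilon$, and $\lambda$ is of exact order $\nu$. Also $\omega=1+O(\varepsilon)$ and $\omega_n=O(1)$.

## 4. Electron Response

Introduce

$$B=\mu_eH,\qquad m=x+\varepsilon\omega_nu,\qquad \omega_3=\sqrt{\omega^2-\gamma_3^2},\qquad \kappa=i\omega_3-\gamma_3 .$$

The Green function of Eq. (3) is ${\rm Re}(\kappa e^{\kappa t}/i\omega_3)$. One integration by parts gives the exact representation

$$B={\rm Re}\,a-\lambda\,{\rm Re}\,m,\qquad \dot a=\kappa a-\frac{\lambda\kappa^2}{i\omega_3}{\rm Re}\,m,\qquad a(0)=\frac{\lambda\kappa}{i\omega_3}{\rm Re}\,m(0),\tag{8}$$

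in which $\kappa^2/i\omega_3=i+O(\varepsilon)$.

Consider the maximal interval, starting at $t=0$, on which

$$|x|\le2\varepsilon\sigma|A|I,\qquad z\ge\sigma/2 .\tag{9}$$

There $m=O(\varepsilon)$, and Eq. (8) gives $a=O(\lambda\varepsilon/\gamma_3)=O(\nu)$. Therefore $f=O(\varepsilon)$. Since $|\langle\varphi_ju_j\rangle|\le\Gamma_*I=O(\varepsilon)$, once $z-\sigma=O(\varepsilon)$ is known we shall have

$$\dot a=ia+O(\nu\varepsilon),\qquad \dot u=iu+O(\varepsilon),\qquad \dot s=O(\varepsilon).\tag{10}$$

To estimate $z$, put $\ell=|x|^2+z^2-\sigma^2$. Equations (1) give

$$\dot\ell=-2\gamma_2|x|^2-\frac{2\gamma_1z}{z+\sigma}\left(\ell-|x|^2\right).$$

The factor $2z/(z+\sigma)$ lies between $2/3$ and $2$, and $\ell(0)=O(\varepsilon^2)$. Hence $\ell=O(\varepsilon^2)$ and $z-\sigma=O(\varepsilon^2)$, which establishes Eqs. (10).

With the real quantity $\Lambda=\varepsilon^{-1}-As$, the equation for $x$ becomes

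$$\dot x=(i\Lambda-\gamma_2)x-i\sigma({\rm Re}\,a-Au)+O(\nu\varepsilon).$$

By Eqs. (10), the function

$$X=\sigma\,\frac{a/2-Au}{\Lambda-1+i\gamma_2}+\sigma\,\frac{a^*/2}{\Lambda+1+i\gamma_2}$$

satisfies the same equation with a remainder $O(\varepsilon^2)$. The difference $x-X$ is initially $O(\nu\varepsilon)$, is forced at order $\nu\varepsilon$, and is damped at the rate $\gamma_2\ge1/M$. It therefore stays $O(\nu\varepsilon)$. Expanding $X$, we find

$$x=-\varepsilon\sigma Au+O(\nu\varepsilon),\qquad z=\sigma+O(\varepsilon^2).\tag{11}$$

For small $\nu$ these estimates make both inequalities (9) strict, so the maximal interval is the whole half-line. Consequently, for all $t\ge0$,

$$m=\varepsilon u+O(\nu\varepsilon),\qquad f=Du+f_1,\qquad f_1=O(\Gamma_r).\tag{12}$$

The first relation says that each nucleus carries the effective moment $K\mu_n$. The second says that the main transverse field on a nucleus is parallel to the mean transverse nuclear spin.

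## 5. Spin Locking

Measure the deviation of a nucleus from the mean by

$$v_j=u_j-u,\qquad r_j=s_j-s+\frac{\varphi_j}{D}.$$

Subtract from Eqs. (2) their averages and use $f=Du+f_1$. The dephasing term $-i\varphi_ju$ cancels, leaving exactly

$$\dot v_j=i(\omega_n-Az-\varphi_j+i\Gamma_2)v_j-ifr_j+if_1\frac{\varphi_j}{D}+i\langle\varphi_ku_k\rangle ,$$

$$\dot r_j={\rm Im}(f^*v_j)-\Gamma_1r_j+\Gamma_1\frac{\varphi_j}{D}.$$

Now differentiate $Y=\langle|v_j|^2+r_j^2\rangle$. The two terms containing $f$ cancel each other. The term $\langle\varphi_ku_k\rangle$ drops out because $\langle v_j\rangle=0$. The Cauchy–Schwarz inequality gives the *locking inequality*

$$\frac12\dot Y\le-\Gamma_1Y+\theta\sqrt{\left(|f_1|^2+\Gamma_1^2\right)Y}.\tag{13}$$

Since $Y(0)=\theta^2$ and $f_1,\Gamma_1=O(\Gamma_r)$, it follows that

$$\sqrt Y\le\theta\left[1+O(\Gamma_r)\min\left(t,\Gamma_1^{-1}\right)\right].$$

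Fix $T>0$. From here on, either $t\le T/\Gamma_r$, or else $\Gamma_1\ge\Gamma_r/M$ and $t$ is arbitrary. In both cases $Y=O(\theta^2)$, and hence

$$\left\langle|u_j-u|^2+(s_j-s)^2\right\rangle=O(\theta^2),\qquad \langle\varphi_ju_j\rangle=\langle\varphi_jv_j\rangle=O(\varepsilon\theta^2).\tag{14}$$

No lower bound on the length of the mean spin was used. This matters for pulsing, where the mean spin, and with it the collective gap, becomes small between bursts.

## 6. Averaged Equations

Put $\Omega=1+Dp$. Averaging Eqs. (2) and using Eqs. (11), (12) and (14), we get

$$\dot u=i\Omega u+O(\varepsilon\chi),\qquad \dot p=O(\nu\varepsilon),\qquad \dot\Omega=O(\nu\varepsilon^2).$$

Equation (8) takes the form

$$\dot a=\kappa a-\frac{i\lambda\varepsilon}{2}(u+u^*)+O(\nu^2\varepsilon).$$

Because $|i\Omega-\kappa|\ge\gamma_3$, the function

$$-\frac{i\lambda\varepsilon}{2}\left(\frac{u}{i\Omega-\kappa}-\frac{u^*}{i\Omega+\kappa}\right)$$

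satisfies this equation with a remainder $O(\nu\varepsilon\chi)$. Its difference from $a$ is initially $O(\nu)$ and is damped at the rate $\gamma_3$. Its second term is $O(\nu\varepsilon)$, and $i\Omega-\kappa=\gamma_3[1+i\Delta+O(\varepsilon)]$. Thus

$$a=-\frac{i\lambda\varepsilon}{2\gamma_3}\,\frac{u}{1+i\Delta(p)}+O(\nu\chi_t),\qquad \chi_t\equiv\chi+e^{-\gamma_3t}.\tag{15}$$

The hyperfine coupling conserves the total longitudinal spin. Accordingly, the quantity

$$J=s-\frac{|x|^2+(z-\sigma)^2}{2\sigma}$$

obeys, by Eqs. (1) and (2), the exact balance equation

$$\dot J=B\,{\rm Im}\,m+\frac{\gamma_2|x|^2+\gamma_1(z-\sigma)^2}{\sigma}-\Gamma_1(s-\zeta).\tag{16}$$

By Eq. (11), the middle term is $\Gamma_ew+O(\nu\varepsilon^2)$. The first term is

$$B\,{\rm Im}\,m=\frac\varepsilon2{\rm Im}(a^*u)+\frac\varepsilon2{\rm Im}(au)+O(\nu^2\varepsilon).$$

Equations (7) and (15) give its slow part, and Eqs. (10) show that its oscillating part is nearly a derivative:

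$$\frac\varepsilon2{\rm Im}(a^*u)=\frac{\Gamma_rw}{1+\Delta^2}+O(\Gamma_r\chi_t),\qquad {\rm Im}(au)=-\frac12\frac{d}{dt}{\rm Re}(au)+O(\nu\varepsilon).$$

Therefore $\tilde p=-J-(\varepsilon/4){\rm Re}(au)$, which equals $p+O(\nu\varepsilon)$, satisfies

$$\frac{d\tilde p}{dt}=-R(p)w+\Gamma_1(p_\infty-p)+O(\Gamma_r\chi_t),\qquad R(p)\equiv\Gamma_e+\frac{\Gamma_r}{1+(\delta+\beta p)^2}.$$

For the second variable take $L=\langle|u_j|^2+s_j^2\rangle$. By Eqs. (4) and (14),

$$L=w+p^2+O(\theta^2),\qquad \dot L=-2\Gamma_2w+2\Gamma_1p(p_\infty-p)+O(\Gamma_r\theta^2).$$

Hence the pair $(L-\tilde p^2,\tilde p)$ differs from $(w,p)$ by $O(\chi)$ and solves

$$\dot w=2\left[pR(p)-\Gamma_2\right]w,\qquad \dot p=-R(p)w+\Gamma_1(p_\infty-p)\tag{17}$$

with a remainder $O(\Gamma_r\chi_t)$. The integral of this remainder over a time $T/\Gamma_r$ is $O(\chi)$, since $\Gamma_r/\gamma_3=\nu$. The right-hand sides have a Lipschitz constant $O(\Gamma_r)$ on the bounded region concerned, so Gronwall's inequality applies.

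Finally, $P=2\gamma_3NB^2/\lambda$, and the period mean of $B^2$ is $|a|^2/2+O(\nu^2\varepsilon)$. Restoring units, Eqs. (7) and (15) give

$$\overline P=N\omega_N\Gamma_r\left[\frac{w}{1+(\delta+\beta p)^2}+O(\chi_t)\right].\tag{18}$$

We have proved the following.

**Result 1.** *For each $M$ and $T$ there is a constant $C$ such that, under conditions (6) and for small enough $\chi$, the pair $(w,p)$ given by Eqs. (1)–(3) stays within $C\chi$ of the solution of Eqs. (17) with the same initial value for $0\le t\le T/\Gamma_r$. The power is given by Eq. (18). If $\Gamma_1\ge\Gamma_r/M$, this holds with the same constant on every interval $[t_0,t_0+T/\Gamma_r]$, the two solutions being matched at $t_0$.*

## 7. Enhancement Effect

Consider a single burst with $\Gamma_1=\Gamma_2=0$. Small nonzero values change the solution by $O(\Gamma_2/\Gamma_r)$ over the burst. Let $w_0>0$, $p_0>0$ and $I_0^2=w_0+p_0^2$. Equations (17) conserve $w+p^2$, so that to leading order

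$$\dot p=-R(p)\left(I_0^2-p^2\right),\qquad \overline P=N\omega_N\Gamma_r\,\frac{I_0^2-p^2}{1+(\delta+\beta p)^2}.$$

The inversion falls monotonically towards $-I_0$. For any tuning, the power is at most

$$P_{\max}=N\omega_N\Gamma_rI_0^2 .\tag{19}$$

For $\delta=0$ this value is attained at $p=0$, whatever the pulling and the electron loss.

Keep $\delta=0$ and put $k=\beta I_0$, $y=(2+k^2)^{-1/2}$. The power exceeds half its maximum when $|p|<yI_0$. Integrating $dt=-dp/[R(I_0^2-p^2)]$ over this range bounds the full width at half maximum:

$$t_p\le\frac{2h(k)}{\Gamma_rI_0},\qquad h(k)=(1+k^2)\,{\rm artanh}\,y-k^2y .\tag{20}$$

Equality holds when $\Gamma_e/\Gamma_r\to0$ and $p_0\ge yI_0$. The function $h$ decreases, because $y^2\le1/2$ and

$$\frac{dh}{d(k^2)}={\rm artanh}\,y-y-y^3\le\frac{y^3}{3(1-y^2)}-y^3<0 .$$

For large $k$, $h\simeq4/(3k)$.

Now remove the magnetic order, keeping $N$, $\rho$, $H_0$, $\eta$ and $Q$, and retune the circuit to $\omega_n$. For $\sigma=0$ one has $x=z=0$, and the nuclei are bare. Grant this reference system a line with no broadening at all. It then emits the Bloembergen–Pound burst [1] with the rate $\Gamma_r/K^2$, whose peak and full width are

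$$P_{\max}^{(0)}=\frac{N\omega_n\Gamma_rI_0^2}{K^2},\qquad t_p^{(0)}=\frac{2h(0)K^2}{\Gamma_rI_0}.$$

Comparison with Eqs. (19) and (20) gives the *cubic enhancement*.

**Result 2.** *As $\chi\to0$, for $\delta=0$ and any line shape,*

$$\frac{P_{\max}}{P_{\max}^{(0)}}=K^3,\qquad \frac{t_p}{t_p^{(0)}}\le\frac{h(\beta I_0)}{h(0)}\,\frac{1}{K^2}\le\frac1{K^2}.\tag{21}$$

*No other tuning gives a higher peak.*

Two powers of $K$ come from the effective moment and one from the energy of the emitted quantum. Since $K=\varepsilon\mu_e/\mu_n$, Eq. (21) replaces the estimate of Ref. [5], which is linear in $\mu_e/\mu_n$. It exceeds three orders as soon as $K>10$. For $\mu_e/\mu_n=2500$ and $\varepsilon=0.04$, the power grows $10^6$ times and the burst is at least $10^4$ times shorter.

A larger coupling alone would not give this result for a broad line. If the pulling and the electron loss are dropped, small oscillations with growth exponent $\xi$ in a fast circuit satisfy the usual dispersion relation

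$$1+i\delta=\Gamma_rp_0\left\langle(\xi+\Gamma_2+i\varphi_j)^{-1}\right\rangle .$$

For a continuous Gaussian line, its real part allows ${\rm Re}\,\xi>0$ only if $\Gamma_*\le\sqrt{\pi/2}\,\Gamma_rp_0$. Result 2, by contrast, includes the case $\theta=\sqrt\nu$, in which $\Gamma_*/\Gamma_r\to\infty$.

## 8. Pulsing Regime

Let $\Gamma_1>0$ and $p_\infty>0$, and write Eqs. (17) as

$$\dot w=2Gw,\qquad \dot p=R\,(F-w),\qquad G(p)=pR-\Gamma_2,\qquad F(p)=\frac{\Gamma_1(p_\infty-p)}{R}.\tag{22}$$

Suppose that the maser is self-starting and has one radiating stationary state:

$$G\ \text{has exactly one zero}\ p_*\ \text{in}\ (0,p_\infty],\qquad p_*<p_\infty,\qquad G'(p_*)>0 .\tag{23}$$

Then $p_*$ is the threshold pumping level. The half-plane $w\ge0$ contains two fixed points. One is the saddle $(0,p_\infty)$, whose stable manifold is the line $w=0$. The other is $E=(F(p_*),p_*)$, where the Jacobian has determinant $2FRG'>0$ and trace $RF'$. Thus $E$ repels if $F'(p_*)>0$, that is, if

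$$-(p_\infty-p_*)\frac{R'(p_*)}{R(p_*)}>1 ,\tag{24}$$

and attracts if the inequality is reversed.

As in Eq. (4), $d(w+p^2)/dt\le-\Gamma_1(w+p^2-p_\infty^2)$. Forward orbits are therefore bounded, and periodic orbits lie in $w+p^2\le p_\infty^2$.

An orbit with $w>0$ cannot converge to the saddle. If its limit set contained the saddle, it would thus contain another point of the stable manifold, together with the unbounded backward orbit of that point. This is impossible. Under condition (24), the limit set of a nonstationary orbit cannot contain $E$ either. By the Poincaré–Bendixson theorem [24], it is a periodic orbit.

The vector field (22), divided by $wR$, has divergence $F'(p)/w$. By Dulac's criterion [24], no periodic orbit lies in a strip of $p$ where $F'$ keeps a strict sign. For constant $R$, as in Refs. [4,5], $F'<0$ everywhere, and all orbits with $w>0$ tend to $E$.

Condition (24) has two simple consequences. Since $G'(p_*)>0$ means $-R'/R<1/p_*$, it requires $p_\infty>2p_*$. Since $|R'|/R\le2\beta|\Delta|/(1+\Delta^2)\le\beta$, it requires $\beta p_\infty>1$.

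Both bounds are sharp. For the second, take $\delta=1$ and $\Gamma_2/\Gamma_r,\ \Gamma_e/\Gamma_r\to0$. Then $p_*\to0$, and the left side of Eq. (24) tends to $\beta p_\infty$. For the first, take $\delta=0$ and $\Gamma_e=c\,\Gamma_r$ with $c>1/8$, so that

$$\frac{G'}{\Gamma_r}=c+\frac{1-\Delta^2}{(1+\Delta^2)^2}\ge c-\frac18>0 .$$

Choose $\Gamma_2$ so that $\beta p_*=\sqrt3$. Condition (24) becomes $p_\infty/p_*>(8c+5)/3$, and this bound tends to $2$ as $c\to1/8$.

**Result 3.** *Under conditions (23) and (24), every nonstationary solution of Eqs. (17) with $w_0>0$ tends to a periodic orbit. These conditions require*

$$p_\infty>2p_*,\qquad Dp_\infty>\gamma_3 ,$$

*and both bounds can be approached arbitrarily closely.*

For comparison, the resonant Lorenz–Haken instability requires at least nine times the threshold pumping [17].

We next find the size of the pulses at strong coupling. Fix $\beta$, $\delta$ and $p_\infty$ such that

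$$p_c^2\equiv\frac{2\delta\beta p_\infty-1-\delta^2}{\beta^2}>0 .\tag{25}$$

Set $\Gamma_r=1$, and let $\Gamma_2,\Gamma_e\to0$ with $0<\Gamma_1\le\Gamma_2$. All zeros of $G$ in $(0,p_\infty]$ tend to $0$, where $G'>0$, so condition (23) holds. Condition (24) reduces in the limit to Eq. (25). Moreover, $F'>0$ in a fixed strip around $p=0$.

A periodic orbit lies in $p<p_\infty$, surrounds $E$, and crosses each of the four half-nullclines issuing from $E$ once. Let $p_1<p_*<p_2$ be its extreme inversions, at which $w=F$. On the *recovery arc*, $w<F$ and $p$ increases, while $w$ first falls and then rises. On the *emission arc*, $w>F$ and $p$ decreases, while $w$ first rises and then falls. On both arcs,

$$(F-w)\,d\ln w=\frac{2G}{R}\,dp .\tag{26}$$

Multiplying by $\Gamma_1/F$ and integrating along the recovery arc gives

$$\int_{p_1}^{p_2}\frac{2G\,dp}{p_\infty-p}=\Gamma_1\left[\ln\frac{F(p_2)}{F(p_1)}-\int\frac{dw}{F}\right].\tag{27}$$

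Everywhere $F=O(\Gamma_1)$. Where $w$ falls, $p\le p_*$, $F$ is of exact order $\Gamma_1$, and $w\le F(p_1)$. The bracket is therefore bounded above. The left side tends to $+\infty$ as $p_2\to p_\infty$, so $p_2$ stays away from $p_\infty$. Then $F$ is of exact order $\Gamma_1$ on the whole orbit, and the right side of Eq. (27) is $O(\Gamma_1)$.

On the emission arc, the total variation of $\ln w$ is $O(|\ln\Gamma_1|)$, and $2G/R=2p+O(\Gamma_2)$. By Eq. (26), $w+p^2$ is constant there up to $O(\Gamma_2+\Gamma_1|\ln\Gamma_1|)$. At both ends of this arc $w\to0$.

Along any convergent subsequence of periodic orbits, we thus have $p_2\to q$ and $p_1\to-q$, with $0\le q<p_\infty$. Dulac's criterion excludes $q=0$. Equation (27) gives

$$\Phi(q)\equiv\int_{-q}^{q}\frac{p\,dp}{(p_\infty-p)\left[1+(\delta+\beta p)^2\right]}=0 .\tag{28}$$

Direct differentiation shows that $\Phi'(q)$ has the sign of $q^2-p_c^2$. Also $\Phi(0)=0$, and $\Phi\to+\infty$ as $q\to p_\infty$. Hence there is exactly one positive root, and it exceeds $p_c$.

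**Result 4.** *In this limit, every periodic orbit converges to the contour formed by the arc $w=q^2-p^2$ and the segment $w=0$, $|p|\le q$, where $q\in(p_c,p_\infty)$ is the positive root of Eq. (28). Each pulse is a complete superradiant burst with $I_0=q$.*

The pulse power is of order $N\omega_N\Gamma_r$, whereas stationary emission cannot exceed $N\omega_N\Gamma_1p_\infty$.

The pulses can come arbitrarily close to the best single burst. Take $\delta=c\beta p_\infty$ with $0<c<1$, and let $\beta$ grow. Then $p_c^2\to(2c-c^2)p_\infty^2$, so the resonance point $p=-cp_\infty$ lies inside $(-q,0)$. The negative half of the integral (28) has magnitude at least ${\rm const}/\beta$. The positive half is at most ${\rm const}\cdot\beta^{-2}\ln[p_\infty/(p_\infty-q)]$. This forces $q\to p_\infty$. The power at resonance tends to $(1-c^2)N\omega_N\Gamma_rp_\infty^2$, which approaches the value (19) with $I_0=p_\infty$ as $c\to0$.

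It remains to return to the broadened system (1)–(3). Fix $\beta$, $\delta$, $p_\infty$ and the positive ratios $\Gamma_1:\Gamma_2:\Gamma_e:\Gamma_r$ so that conditions (23) and (24) hold. Take $M$ large enough that $\Gamma_1\ge\Gamma_r/M$. Fix an initial point $(w_0,p_0)\ne E$ with $w_0>0$.

The periodic orbits of Eqs. (17) are nested around $E$. Orbits leaving $E$ spiral to the innermost one, and the unstable separatrix of the saddle spirals to the outermost one. The closed annulus $\mathcal A$ between these two cycles, possibly a single cycle, is therefore asymptotically stable. Its basin is the half-plane $w>0$ without $E$, and it attracts compact subsets of this basin uniformly.

For small $d>0$, let $\mathcal N$ consist of the closed $d$-neighbourhood of $\mathcal A$ and the initial point. By compactness and continuous dependence, there is a $T$ such that every solution of Eqs. (17) starting in $\mathcal N$ has two properties. At the time $T/\Gamma_r$ it is within $d/2$ of $\mathcal A$, and by that time it has passed within $d/2$ of every point of some periodic orbit.

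Choose $\chi$ so small that $C\chi<d/2$ in Result 1. The full solution then returns to $\mathcal N$ at the end of each interval of length $T/\Gamma_r$, and induction gives the last statement.

**Result 5.** *With these parameters fixed, for each small $d>0$ there is a $T$ with the following property for all sufficiently small $\chi$, any $N$ and any line shape. During every interval $nT\le\Gamma_rt\le(n+1)T$, $n=0,1,2,\dots$, the pair $(w,p)$ given by Eqs. (1)–(3) passes within $d$ of every point of a periodic orbit of Eqs. (17).*

Thus the pulses never decay, even when $\Gamma_*$ greatly exceeds both $\Gamma_2$ and $\Gamma_r$. For static broadening in the regime (6), this answers the question left open in Ref. [5].

These results are asymptotic statements about the mean-field equations (1)–(3), and their constants have not been evaluated. The law $K^3$ requires $\Gamma_r\ll\gamma_3$, which for large $K$ means a small filling factor. The smallness of $\chi$ needed in Result 5 depends on the minimum of $w$ on the cycles. This minimum becomes very small when $\Gamma_1\ll\Gamma_r$, and spin noise, omitted here, can then affect the timing and height of the pulses. Uniqueness of the cycle at finite coupling has not been proved.
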